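# Imaging the Holon String in a Single Snapshot

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hole moving through an antiferromagnet is expected to leave a string of displaced spins, but quantum fluctuations obscure it. Ho showed that a straight string reverses the Marshall sign of the adjacent bonds. His result concerns averages over many runs, at zero temperature and to leading order in the time $\tau$. Here we prove that the Marshall sign of the two-dimensional Heisenberg antiferromagnet is self-averaging, at zero and at finite temperature, with no assumption of order or of decaying correlations. As a consequence, the interference between two shortest holon paths is exponentially small in the length over which they differ. Summing the $tJ$ dynamics to all orders, we then show that for a hole found $n$ sites away and small $J/t$, Ho's pattern persists until $t\tau$ is of order $\sqrt n$. Up to $t\tau$ of order $n$, when the string need no longer be straight, a single snapshot reveals its trajectory with exponentially small error.

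---

Quantum gas microscopes make it possible to release one hole in an antiferromagnet (AF) and to photograph the spins it has disturbed. In a classical Néel state the hole leaves a line of reversed spins, which can be traced in one picture [1]. The AF realized by the Hubbard model is different. It is rotationally invariant, and its fluctuations produce string-like patterns even when the hole has not moved. Searches for such patterns have therefore been statistical [2,3].

A related question is how well the spins remember the path of the hole. The phase-string theory argues that the signs collected along a path cannot be repaired and cause destructive interference [4]. The geometric-string theory treats different paths as orthogonal, an approximation tested on small clusters [2]. At infinite temperature the overlaps reduce to a counting problem [5]. We know of no bound on their decay in the Heisenberg ground state.

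Ho [6] proposed to define the string through the Marshall sign [7]. For a hole found on a lattice axis, he showed that this sign is reversed on the bonds next to the straight path. His calculation is at $T=0$, neglects spin exchange during the motion, and keeps only the shortest path, so it is restricted to $t\tau<1$. He also argued that the interference between different paths is weak. Wang and Ho [8] supported both statements numerically, on clusters of up to 25 sites at $t\tau\le0.8$.

In this paper we prove that the Marshall sign of $m$ bonds can be read from one measurement, with error exponentially small in $m$ (Theorem 1). This gives exponential decoherence of holon paths (Theorem 2) and extends Ho's pattern to $t\tau\sim\sqrt n$ (Theorem 3). It also allows a wandering string to be reconstructed from one snapshot up to $t\tau\sim n$ (Theorem 4). All bounds are uniform in the system size and in the temperature $0\le T\le T_0$, for any fixed $T_0$. Constants denoted by $C$ depend only on $T_0/J$.

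***The tJ model with one hole:*** Fix $n\ge2$, and let $\Lambda$ be any finite part of the square lattice containing the square $|x|,|y|\le2n$. Let $P_{ij}$ interchange the contents of sites $i$ and $j$. With one hole, the fermion signs can be absorbed into the basis. On states with the hole at $\mathbf R$, the Hamiltonian is then

$$
H=-t\sum_{j\sim \mathbf R}P_{\mathbf Rj}+\frac J2\sum_{\langle i,j\rangle\not\ni\mathbf R}\Big(P_{ij}-\frac12\Big),\qquad t,J>0. \tag{1}
$$

The second term is $J\sum\mathbf S_i\cdot\mathbf S_j$. We call it $H_0$ when the hole is at the origin.

Initially the hole is pinned at $\mathbf 0$, and the spins on $V=\Lambda\setminus\{\mathbf 0\}$ are in the state $\varrho\propto e^{-H_0/T}$. At $T=0$ this means the equal mixture of ground states. We write $|F\rangle$ for a purification of $\varrho$.

The operator $O_{ij}=4\,\mathbf S_i\cdot\mathbf S_j=2P_{ij}-1$ equals $1$ on a triplet and $-3$ on a singlet. All states below are rotationally invariant, so Ho's exchange overlap is

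$$
\rho_{ij}=\langle S_i^-S_j^+\rangle=\langle O_{ij}\rangle/6 .
$$

Its sign is the Marshall sign of the pair. Define $X_{ij}=O_{ij}$ for sites on the same sublattice and $X_{ij}=-O_{ij}$ otherwise. Marshall's rule implies $\langle X_{ij}\rangle\ge0$ in the initial state.

***Self-averaging of the Marshall sign:*** A *link* is a pair of sites of $V$ that are nearest neighbors (a short link) or have a common neighbor in $V$ (a long link).

**Theorem 1.** *There are $\mu\in(0,1)$ and $\gamma>0$, depending only on $T_0/J$, with the following property. If $X_1,\dots,X_m$ belong to links with no common endpoints and are measured together in the state $\varrho$, then*

$$
\mathrm{Prob}\Big(\sum_{k=1}^m X_k\le\mu m\Big)\le e^{-\gamma m}. \tag{2}
$$

General concentration bounds assume a finite correlation length or a high temperature [9], and so do not apply here. Loop methods have been used to bound the probability of a fully polarized block [10]. We use them to replace each $X_k$ by a local classical variable whose mean stays positive whatever happens elsewhere.

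*Proof.* It suffices to take $T>0$, since $T=0$ follows as a limit.

*(i) Loops.* We use the following representation [11]. Put $E_b=1-P_b$ for each bond $b$ of $V$. Let $\nu$ be the unit-rate Poisson process of "events" on the bonds, over a periodic imaginary time of length $J/2T$. For a configuration $\omega$, let $W_\omega$ be the product of the $E_b$ of its events, with time increasing from left to right. Each event joins the time lines of its two sites just below it, and again just above it. This produces $\ell(\omega)$ loops, and

$$
\varrho\propto\int d\nu\,W_\omega,\qquad \mathrm{Tr}\,W_\omega=2^{\ell(\omega)},\qquad \mathrm{Tr}(X_{ij}W_\omega)=3\cdot2^{\ell(\omega)}\,\mathbf 1[i\leftrightarrow j]. \tag{3}
$$

Here $i\leftrightarrow j$ means that the two sites lie on the same loop at time zero. Let $\mathbb P$ and $\mathbb E$ refer to the probability measure proportional to $2^\ell d\nu$.

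The *cluster* of a link consists of its endpoints and, for a long link, one common neighbor. Its *box* $B$ consists of the bonds touching the cluster, at most ten, during the times $(-\eta,\eta)$. We take $\eta=\min(1/20,\,J/4T_0)$, so $B$ has volume at most one.

Adding an event changes $\ell$ by at most one. Hence, given any configuration outside $B$, the conditional density $p$ of the inside with respect to the Poisson measure $\nu_B$ obeys

$$
e^{-1}2^{-N_B}\le p\le e^{1/2}2^{N_B}, \tag{4}
$$

where $N_B$ is the number of events in $B$.

*(ii) A classical variable for $X$.* For a short link, $X=2E_b-1$. For a long link with cluster bonds 1 and 2, we have $P_{ij}=P_1P_2P_1$ and $E_1E_2E_1=E_1$, which give

$$
X=1-2E_1-2E_2+2E_1E_2+2E_2E_1 . \tag{5}
$$

We read such products from the events themselves, as is done in quantum Monte Carlo [12]. Consider a product $E_{b_1}\cdots E_{b_r}$ on cluster bonds, with $r=1$ or $2$. Let $g$ be the time of the $(r+1)$th event in $B$ after time zero, or $g=\eta$ if there is none. Assign to the product the value $r!/g^r$ if the first $r$ events in $B$ after time zero lie on $b_1,\dots,b_r$, in that order. Assign zero otherwise. Let $f$ be the variable obtained from $X$ by these replacements. For every configuration outside $B$,

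$$
\int d\nu_B\,f\,W_\omega=X\int d\nu_B\,W_\omega . \tag{6}
$$

Indeed, no earlier event touches the cluster, so the $r$ operators can be moved to the left end of $W_\omega$. In the Poisson integral, hold the other events fixed. The $r$ ordered times then range over a volume $g^r/r!$, which cancels the assigned value.

*(iii) Conditional moments.* The trace of Eq. (6) gives

$$
\mathbb E[f\mid\text{outside}]=3\,\mathbb P(i\leftrightarrow j\mid\text{outside})\ge\frac{3\eta^2}{4e^2}\ge\frac{\eta^2}{10}. \tag{7}
$$

To obtain the lower bound, let $B$ contain exactly one event on each cluster bond and no other event. For a long link, place the two events on opposite sides of time zero. This forces $i\leftrightarrow j$, and Eq. (4) bounds its probability.

Equation (4) also bounds the conditional law by a constant times a Poisson law of rate two. Thus $\mathbb P(g<s\mid\text{outside})\le Cs^{r+1}$. Since $4r/3<r+1$, it follows that $\mathbb E[|f|^{4/3}\mid\text{outside}]\le C$. For $\lambda>0$, the inequality $|1-\lambda f|\le1-\lambda f+2|\lambda f|^{4/3}$ now yields

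$$
\mathbb E\big[\,|1-\lambda f|\mid\text{outside}\big]\le1-\lambda\eta^2/10+C\lambda^{4/3}. \tag{8}
$$

*(iv) Many links.* Suppose first that the $m$ boxes are disjoint. Applying Eq. (6) in each box gives

$$
\Big\langle\prod_k(1-\lambda X_k)\Big\rangle=\mathbb E\prod_k(1-\lambda f_k).
$$

Each $f_k$ depends only on its own box, so we can take absolute values and apply Eq. (8) one box at a time. Moreover, $e^{-\lambda X}\le e^{9\lambda^2}(1-\lambda X)$ for $\lambda\le1/6$. With $\mu=\eta^2/40$ and a sufficiently small fixed $\lambda$, we obtain $\langle e^{-\lambda\sum X_k}\rangle\le e^{-2\lambda\mu m}$.

In general, two boxes can meet only if one link has an endpoint within distance two of the other's cluster. Each box therefore meets at most 39 others, and the links split into 40 classes with disjoint boxes. Since the $X_k$ commute, Hölder's inequality gives $\langle e^{-\lambda\sum X_k/40}\rangle\le e^{-\lambda\mu m/20}$. Markov's inequality then gives Eq. (2) with $\gamma=\lambda\mu/40$. ∎

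Equation (7) also shows that $\langle X_{ij}\rangle\ge1/C$ for each link. The same holds for two sites joined by a chain of four bonds in $V$, by placing events alternately above and below time zero along the chain.

***Decoherence of holon paths:*** Motion along a path permutes the contents of the sites. We say that a bond *comes from* a link if the permutation carries the two spins of that link onto the bond.

**Theorem 2.** *Let the permutations $P$ and $P'$ take the hole to the same site. Suppose there are $m$ disjoint bonds, each coming from a short link under one permutation and from a long link under the other. Then*

$$
|\langle F|P'^\dagger P|F\rangle|\le2e^{-\gamma m/2}. \tag{9}
$$

*In particular, consider two shortest paths to any common endpoint, lying in $\Lambda$ together with their neighboring sites. If their positions differ at $d$ steps, their overlap is at most $2e^{-\gamma d/4}$.*

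*Proof.* Let $Y=\sum\pm O_{ij}$ over the $m$ bonds, with the plus sign when the bond comes from a long link under $P$. In $P|F\rangle$, $Y$ is distributed as a sum of $m$ link variables in $\varrho$. In $P'|F\rangle$, the same is true of $-Y$. Let $\Pi$ project on $Y>0$. By Theorem 1, both $(1-\Pi)P|F\rangle$ and $\Pi P'|F\rangle$ have norm at most $e^{-\gamma m/2}$. This proves Eq. (9).

For shortest paths $\alpha,\alpha'$, we may assume that all steps go right or up. Suppose $\alpha_k\ne\alpha'_k$, with $\alpha_k$ the one further left. If the next step of $\alpha$ goes right, take the bond $(\alpha_k,\alpha_k+\hat y)$. If it goes up, take $(\alpha_{k+1},\alpha_{k+1}-\hat x)$. In both cases the first site lies only on $\alpha$, and the second lies on neither path. The bond therefore comes from a long link under $\alpha$ and from a short link under $\alpha'$. It lies on the diagonals $x+y=k,k+1$, so keeping one parity of $k$ leaves at least $d/2$ disjoint bonds. ∎

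Inserting $P_{ij}$ affects at most two of these bonds. Each off-diagonal term of $\rho_{ij}$ neglected in Ref. [6] is therefore at most $Ce^{-\gamma d/4}$.

***Motion of the hole to all orders:*** The hole is released at $\tau=0$. Since $\varrho$ commutes with $H_0$, we may evolve with

$$
\mathcal U(\tau)=e^{-i\tau H}e^{i\tau H_0}=\sum_N\frac{(-i\tau)^N}{N!}\mathcal L^N(1),\qquad \mathcal L(A)=HA-AH_0 .
$$

Let $P$ be a permutation supported on a set $S$ that contains the origin. Then $\mathcal L(P)$ is a linear combination of permutations. There are at most four *hops*, each with coefficient $-t$. The exchange terms cancel on all bonds disjoint from $S$. The remaining terms, which we call *exchanges*, multiply $P$ on the left or right by $P_b$ or by $1$. Their absolute coefficients add up to at most $6J|S|$. Each move adds at most one site to $S$.

Iterating, we obtain a sum over *histories* $h$, that is, sequences of moves:

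$$
\mathcal U(\tau)|F\rangle=\sum_h a_h|\psi_h\rangle,\qquad|\psi_h\rangle=P_h|F\rangle . \tag{10}
$$

Consider a history that reaches column $n$. For $1\le x\le n$, call its first hop into column $x$ a *forward hop*, and let $y_x$ be the row of that hop. Call the other moves *extra*, and let $\kappa$ be their number. The forward hops divide the extra moves into $n+1$ stages. The only history with $\kappa=0$ is Ho's straight path. We denote its state by $|\psi_0\rangle$ and its amplitude by $a_0=(it\tau)^n/n!$. We need two facts about the other histories.

*Weights.* With $N=n+\kappa$, we have $n!/N!\le(e/N)^\kappa$, and $|S|\le N$ before each move. Fix the order of the hops and exchanges and the directions of the hops, and sum over the choices of exchanges. Relative to $|a_0|$, each extra hop then contributes at most $u/4$ and each exchange at most $v$, where

$$
u=4et|\tau|/n,\qquad v=6eJ|\tau| .
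$$

Put $w=u+v$. Summing over each stage gives, for $z\geq1$ and $zw<1$,

$$
\sum_h|a_h|\,z^{\kappa(h)}\le|a_0|\,(1-zw)^{-(n+1)}. \tag{11}
$$

This bound also holds for complex $\tau$.

*Clean columns.* Call a column $1\le x\le n-1$ *clean* if no extra move touches column $x$ or $x+1$. At most $3\kappa$ of these columns are not clean. In a clean column, the site $(x,y_x)$ ends up with the spin from $(x+1,y_x)$, and all other sites keep their spins. Therefore:

> In a clean column, a vertical bond comes from a long link if it contains the row $y_x$, and from a short link otherwise. (★)

***The straight string at long times:*** Let $|\Phi\rangle$ be the part of Eq. (10) in which the hole ends at $(n,0)$.

**Theorem 3.** *There is $s_0>0$, depending only on $T_0/J$, such that if $\tau>0$ and $s\equiv(t\tau)^2/n+nJ\tau\le s_0$, then*

$$
\big\|\,a_0^{-1}\Phi-\psi_0\big\|^2\le Cs. \tag{12}
$$

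*The Marshall sign is then $+1$ on every occupied bond with exactly one site in $\{(0,0),\dots,(n-1,0)\}$, and $-1$ on all other occupied bonds.*

In Ho's limit $J/t\to0$, the condition is $t\tau\le\sqrt{s_0n}$. This longer window is due to decoherence. In a polarized background on the infinite lattice, the amplitude is proportional to the product of Bessel functions $J_n(2t\tau)J_0(2t\tau)$. It vanishes at $t\tau\approx1.2$ for every $n$, so Eq. (12) would fail there.

*Proof.* For two histories put $\Delta_x=y_x-y'_x$, with $\Delta_0=\Delta_{n+1}=0$. Let $D$ be the number of $x$ with $\Delta_x\ne0$. In each such column that is clean for both histories, choose a vertical bond containing $y_x$ but not $y'_x$. By (★) and Theorem 2,

$$
|\langle\psi_{h'}|\psi_h\rangle|\le2q^{\,D-1-3\kappa-3\kappa'},\qquad q=e^{-\gamma/2}. \tag{13}
$$

This bound is trivial unless $\kappa<n$, in which case the chosen bonds lie in $\Lambda$.

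Absorb $q^{-3\kappa-3\kappa'}$ into the weights by setting $\tilde u=u/q^3$ and $\tilde v=v/q^3$. Both are small when $s$ is small. The total weight of one stage, for the two histories together, is at most $Z=(1-\tilde u-\tilde v)^{-2}$.

In each stage the hole starts and ends in the same column, so each history makes an even number of horizontal extra hops. A stage that leaves $\Delta$ unchanged thus contains an even number of hops in total. Its weight is at most

$$
\tfrac12\big[(1-\tilde v-\tilde u)^{-2}+(1-\tilde v+\tilde u)^{-2}\big]\le1+C(u^2+v).
$$

A stage that changes $\Delta$ contains at least one hop, and has weight at most $Cu$. Including the factor $q^D$, all excursions of $\Delta$ away from zero that begin at a given stage have total weight at most

$$
(Cu)^2\sum_{l\ge1}q^lZ^{l-1}\le Cu^2 .
$$

Here $s_0$ is chosen so small that $qZ\le(1+q)/2$.

Every sequence $\Delta$ consists of stages at zero and of excursions. The sum over all pairs of histories is therefore at most $[1+C(u^2+v)]^{n+1}$. The pair of straight paths contributes exactly one to this sum. Removing it, we find

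$$
\|a_0^{-1}\Phi-\psi_0\|^2\le\frac2q\Big([1+C(u^2+v)]^{n+1}-1\Big)\le Cs .
$$

In $|\psi_0\rangle$, the bonds with exactly one site on the string come from long links, with one exception. The bond behind the origin comes from the sites $(\pm1,0)$, which lie on the same sublattice and are joined by four bonds in $V$. All other occupied bonds come from short links. The bound $\langle X_{ij}\rangle\ge1/C$ thus gives the stated signs in $|\psi_0\rangle$, with $|\rho_{ij}|\ge1/C$. By Eq. (12), passing to the normalized $|\Phi\rangle$ changes each $\rho_{ij}$ by at most $C\sqrt s$. The signs therefore persist for small $s_0$. ∎

***Scheme for single-snapshot imaging:*** At later times the string can bend, and an average over runs mixes different shapes. The following procedure needs no average. Fix an accuracy $\epsilon\in(0,1)$. Choose $0<\delta\le\mu\epsilon/32$ so small that $\delta^{-\delta}(1+\delta)/(1-\delta)\le e^{\gamma\epsilon/4}$.

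(A) Release the hole and wait for a time $\tau$.

(B) In each column $1\le x\le n-1$, pair the rows into *rungs* $\{y,y+1\}$ with $y\equiv x \pmod 2$. Measure the position of the hole, and measure whether each rung is a singlet or a triplet. Singlet–triplet detection and bond-resolved readout have each been demonstrated in superlattices [13]. Keep the run if the hole is in the selected region.

(C) Call $(y_1,\dots,y_{n-1})$ a *line* if $\sum_x|y_x-y_{x-1}|\le\delta n$, with $y_0=0$. Its *score* $\Sigma(y)$ is the sum of the measured values of $O$ on the rungs containing the sites $(x,y_x)$. Output the line $\hat y$ of highest score, that is, the one with the fewest singlets. Break ties by any fixed rule.

Step (C) is a version of the classical search for a path in a noisy image [14]. Here, however, the noise is correlated and the paths are in superposition, so we must say what a correct output means.

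A snapshot *matches* a history $h$ if $\hat y_x=y_x(h)$ in all but at most $\epsilon n$ columns and $\Sigma(\hat y)\ge\mu n/2$. Let $\Pi_h$ project on the snapshots that do not match $h$. Summing over the histories that end in the selected region, define

$$
|\Phi\rangle=\sum_ha_h|\psi_h\rangle,\qquad|\Xi\rangle=\sum_ha_h\Pi_h|\psi_h\rangle .
$$

Thus $|\Xi\rangle$ is the entire part of the state in which the picture misrepresents the motion.

**Theorem 4.** *There are $\theta,c>0$ and $n_0$, depending only on $\epsilon$, $\delta$ and $T_0/J$, such that for $n\ge n_0$,*

$$
\|\Xi\|\le e^{-cn}\|\Phi\| \tag{14}
$$

*in each of the following cases.*

*(a) The selected region is $R_x\ge n$, with any $R_y$; $nJ\le t$; and $0<t\tau\le\theta n$.*

*(b) The selected region is the site $(n,0)$; $J/t$ is arbitrary; and $0<\tau\le\tau_0\equiv\theta\min(n/t,1/J)$, outside a set of times of measure at most $\epsilon\tau_0$.*

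In particular, a selected run shows a line with score at least $\mu n/2$, and hence a reversed Marshall sign, with probability at least $1-e^{-2cn}$. Up to the error in Eq. (14), the amplitude of each picture comes only from histories that follow the line found in it.

*Proof.* We bound $\|\Xi\|$ from above, and then show that interference cannot make $\|\Phi\|$ comparably small.

*(i) One history.* Weighting each unit of vertical displacement by $\delta$ shows that the number of lines is at most

$$
\delta^{-\delta n}\Big(\frac{1+\delta}{1-\delta}\Big)^n\le e^{\gamma\epsilon n/4}. \tag{15}
$$

Take $n\ge10/\epsilon$ and a history with $\kappa\le\delta n$. Then $y=y(h)$ is a line, and at least $0.8n$ columns are clean. By (★) and Theorem 1, in the state $|\psi_h\rangle$,

$$
\Sigma(y)\ge0.8\mu n-9\delta n\ge\mu n/2,
$$

except with probability at most $e^{-0.8\gamma n}$.

Now let the line $y'$ differ from $y$ in more than $\epsilon n$ columns. Discard $x=n-1$ and the at most $2\delta n$ columns after which either line changes row. Two different rows cannot share a rung in both of two successive columns. For each remaining $x$, the lines therefore use different rungs in column $x$ or in column $x+1$. The number $m$ of clean columns in which they use different rungs thus satisfies

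$$
m\ge\tfrac12(\epsilon n-2\delta n-1)-3\delta n\ge\epsilon n/4 .
$$

By (★), these columns contribute a sum of $2m$ link variables, with no common endpoints, to $\Sigma(y)-\Sigma(y')$. Each unclean column contributes at least $-4$. Hence

$$
\Sigma(y)-\Sigma(y')\geq2\mu m-12\delta n>0,
$$

except with probability at most $e^{-\gamma\epsilon n/2}$. Summing over $y'$ with Eq. (15) gives $\|\Pi_h\psi_h\|^2\le2e^{-\gamma\epsilon n/4}$.

*(ii) All histories.* For $\kappa>\delta n$ we use $\|\Pi_h\psi_h\|\le1\le2^{\kappa-\delta n}$. Equation (11) with $z=2$ then gives

$$
\|\Xi\|\le|a_0|\big(\sqrt2\,e^{-\gamma\epsilon n/8}+2^{-\delta n}\big)(1-2w)^{-(n+1)} .
$$

In both cases of the theorem, $w\le10e\theta$. So there is $c>0$ such that $\|\Xi\|\le|a_0|e^{-2cn}$ for all small $\theta$ and large $n$. It remains to show that $\|\Phi\|\ge|a_0|e^{-cn}$.

*(iii) Lower bound in case (a).* If $\|\Phi\|$ were too small, the amplitude at a slightly more distant site would nearly vanish together with many of its time derivatives. Analyticity rules this out, as we now show.

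Put $\xi=t\tau$, $K=\lfloor5000\xi\rfloor$ and $n'=n+K$. For small $\theta$ we have $n'\le2n$. Let $P'$ be the permutation of the straight path to $(n',0)$. Using the inner product $(A,B)=\mathrm{Tr}(\varrho A^\dagger B)$, define

$$
\mathcal A(\tau')=(P',\mathcal U(\tau'))=\frac{(it\tau')^{n'}}{n'!}\,G(\tau'). \tag{16}
$$

The function $G$ is entire, and $G(0)=1$. For $|\tau'|\le3\tau$, Eq. (11) applies with $n'$ in place of $n$ and $w\le30e\xi/n$. It gives $|G-1|\le e^{500\xi}-1$.

Write $G(\tau+\tau\zeta)=\sum_kG_k\zeta^k$. Cauchy's estimate on $|\zeta|=2$ gives

$$
\sum_{k>K}|G_k|\le2^{-K}(e^{500\xi}-1)\le\tfrac12 .
$$

The series equals one at $\zeta=-1$, so $\sum_{k\le K}|G_k|\ge1/2$.

Since $\varrho$ commutes with $H_0$, the map $\mathcal L$ is self-adjoint for this inner product. Thus $\mathcal A^{(k)}(\tau)=(-i)^k(\mathcal L^kP',\mathcal U(\tau))$. For $k\le K$, every term of $\mathcal L^kP'$ has the hole at $R_x\ge n$. Each application of $\mathcal L$ has total weight at most $4t+24nJ\le28t$, because $|S|\le4n$. Therefore $|\mathcal A^{(k)}(\tau)|\le(28t)^k\|\Phi\|$.

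The absolute values of the first $K+1$ coefficients of $(1+\zeta)^{-n'}$ add up to $\binom{n'+K}{K}$. Equation (16) now gives

$$
\frac12\le\frac{n'!}{\xi^{n'}}\binom{n'+K}{K}e^{28\xi}\,\|\Phi\| .
$$

Using $n'!/n!\le(2n)^K$, $\binom{n'+K}{K}\le(3en/K)^K$ and $\xi\ge K/5000$, we obtain

$$
\frac{\|\Phi\|}{|a_0|}\ge\frac12\,e^{-28\theta n}\Big(\frac{K}{Cn}\Big)^{2K},
$$

where the last factor is one if $K=0$. Since $K/n\le5000\theta$, the right side exceeds $e^{-cn}$ for small $\theta$ and large $n$.

*(iv) Lower bound in case (b).* Take $n'=n$ in Eq. (16), so that $\|\Phi\|\ge|a_0G(\tau)|$. We use Cartan's minimum modulus theorem [15]. It states that if $G$ is analytic with $|G|\le M$ on $|\tau'|\le2e\tau_0$, and $G(0)=1$, then

$$
\ln|G(\tau')|\ge-\big[2+\ln(12e/\epsilon)\big]\ln M
$$

on $|\tau'|\le\tau_0$, outside discs whose diameters add up to at most $\epsilon\tau_0$. By Eq. (11) we may take $\ln M=C\theta n$. For small $\theta$, this gives $|G(\tau)|\ge e^{-cn}$ outside the exceptional set. ∎

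The procedure also avoids false strings. If the hole stays pinned, every rung is a short link. By Eqs. (2) and (15), all lines then have negative score, except with probability at most $e^{-\gamma(n-1)+\gamma\epsilon n/4}$.

***Concluding remarks:*** Quantum fluctuations limit the accuracy of a string image bond by bond, but they do not prevent one picture from recording a long trajectory. The proof uses neither Néel order nor a classical reference state. Theorem 1 also holds with any number of pinned holes, since it does not use the shape of $V$.

The results have several limits. They are asymptotic in $n$, and the constants $\gamma$, $s_0$ and $\theta$ supplied by the proofs are far too small to guide present experiments. Post-selection remains costly: its probability is exponentially small in $n$ at $t\tau=\theta n$, although this improves on the factor $(n!)^{-2}$ at $t\tau\sim1$. Theorem 4 concerns strings in a narrow cone around an axis, whereas Theorem 2 applies in every direction. Finally, we expect the number of bends to grow as $(t\tau)^2/n$, which would make $\sqrt n$ the true limit for the averaged image. We have not proved this converse.
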